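\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SoS}{\mathsf{SoS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{Sharp Phase Transitions for Higher-Degree Sum-of-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

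\begin{abstract}
We establish sharp thresholds for the Sum-of-Squares (SoS) hierarchy above its basic level. The problem is to certify a bound on the maximum of a Gaussian form of even order $p\ge4$ over the unit sphere of $\R^n$. For every fixed degree $2k\ge p$, a dimension-free conic program defines a constant $c_{p,k}>0$. We show that with high probability,
\begin{enumerate}
\item degree-$2k$ SoS certifies the bound $(c_{p,k}+\varepsilon)n^{p/4}$, using a Gram matrix of bounded normalized Frobenius norm;
\item no certificate of bounded norm proves the bound $(c_{p,k}-\varepsilon)n^{p/4}$;
\item in degrees $p$ and $p+2$, no certificate of any norm proves it.
\end{enumerate}
In particular, the degree-$6$ SoS value of a Gaussian quartic is $(c_{4,3}+o(1))n$.
\end{abstract}

\section{Introduction}

When does a random semidefinite program have a sharp threshold? Two long-standing cases were settled recently. A centered ellipsoid passes through $m$ Gaussian points in $\R^d$ up to $m\approx d^2/4$ and no further. This was proved by de la Cerda, Potechin, Tulsiani and Xu \cite{CPTX}, and independently in \cite{KS,MW}, after Bandeira and Maillard \cite{BM} had treated approximate fits. Potechin and Xu \cite{PX} proved that the Lov\'asz theta function of $G(n,1/2)$ is $(1+o(1))\sqrt n$. Both programs are the first level of an SoS hierarchy, and \cite{PX} presents its result as a prerequisite for sharp phase transitions at higher degrees.

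We study this question for the certification problem behind tensor PCA, where each increase of the degree is expected to matter. Let $p\ge4$ be even, let $T\in(\R^n)^{\otimes p}$ have independent standard Gaussian entries, and put
\[
f(x)=n^{-p/4}\langle T,x^{\otimes p}\rangle .
\]
Fix $k\ge p/2$. A degree-$2k$ \emph{certificate of value $\lambda$} is an $n^k\times n^k$ matrix $Z\succeq0$ such that
\begin{equation}\label{eq:cert}
\lambda|x|^{2k}-|x|^{2k-p}f(x)=\langle x^{\otimes k},Zx^{\otimes k}\rangle .
\end{equation}
Its \emph{size} is $n^{-k/2}\|Z\|_F$, so the identity matrix has size one. Let $\SoS_{2k}(T)$ be the least value of a certificate. Let $\SoS^R_{2k}(T)$ be the least value of a certificate of size at most $R$, or $+\infty$ if there is none.

The scale $n^{p/4}$ is known from the upper bounds of \cite{HSS,BGL,RRS} and the lower bounds of \cite{HSS,BGL,HKPRSS,PR} for this and closely related models. Much more precise results exist for particular spectral relaxations, the Kikuchi matrices \cite{KX,BKNPW}. An SoS threshold, however, is an optimum over all Gram matrices. To our knowledge, it was not known to have a limit at any degree above $p$.

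\paragraph{Our Results.}
The constant $c_{p,k}$ is given in Definition~\ref{def:c}. It does not involve $n$.

\begin{theorem}[Sharp threshold at every degree]\label{thm:all}
Let $2k\ge p$ and $\varepsilon>0$. Then $0<c_{p,k}<\infty$, and:
\begin{enumerate}
\item there is $R<\infty$ such that $\SoS_{2k}(T)\le\SoS^R_{2k}(T)\le c_{p,k}+\varepsilon$ with high probability;
\item for every $R<\infty$, we have $\SoS^R_{2k}(T)\ge c_{p,k}-\varepsilon$ with high probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unrestricted certificates]\label{thm:exact}
If $2k\in\{p,p+2\}$, then $\SoS_{2k}(T)\to c_{p,k}$ in probability.
\end{theorem}

We attain the value $c_{p,k}+\varepsilon$ with a combination of finitely many graph matrices. So constructions of the kind used in \cite{CPTX,PX} are optimal, at every degree, among all certificates of bounded size. By duality, Theorem~\ref{thm:all} also locates the threshold for approximate pseudo-expectations (Corollary~\ref{cor:primal}).

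\begin{remark}[What is not proved]
We have no closed form for $c_{p,k}$. For $2k\ge p+4$ we do not know whether certificates of unbounded size can beat $c_{p,k}$; we show only that they gain at most a constant factor (Proposition~\ref{prop:positive}). We do not treat the higher levels of ellipsoid fitting itself.
\end{remark}

\paragraph{Earlier Ideas Used Here.}
The factorization of a shape along its extreme minimum cuts comes from \cite{BHKKMP}. The use of graph matrices to obtain exact SDP constants, with backtracking terms kept at leading order, comes from \cite{PX,CPTX}. Nearly orthogonal bases of tensor networks appear in \cite{KMW}. The role of minimum cuts in the spectrum of a single network is studied in \cite{Has,XFQT}. Our bound for linear combinations follows Haagerup's argument for free groups \cite{Haa}, in its Fock space form \cite{Boz}. The reflection argument of Section~\ref{sec:arbitrary} is in the spirit of chessboard estimates \cite{FILS} and connection matrices \cite{FLS}.

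\paragraph{Roadmap.}
Section~\ref{sec:overview} gives an overview. Section~\ref{sec:shapes} develops the algebra of graph matrices, and Section~\ref{sec:norm} proves the norm bound. Section~\ref{sec:program} analyzes the dimension-free program. Section~\ref{sec:arbitrary} treats certificates of arbitrary size and completes the proofs.

\paragraph{Notation.}
The integers $p,k$ are fixed and $n\to\infty$. Constants may depend on $p$, $k$ and the finitely many shapes under discussion.
\begin{enumerate}
\item $\|\cdot\|_{sp}$ is the spectral norm, and $\tr Z=n^{-k}\Tr Z$. For a coefficient vector, $\|\cdot\|$ is the $\ell^2$ norm.
\item $\Pi$ is the orthogonal projection of $(\R^n)^{\otimes k}$ onto the symmetric tensors.
\item For $0<\theta<1$, the noise operator is $(P_\theta Z)(T)=\E_{T'}Z(\theta T+\sqrt{1-\theta^2}\,T')$, where $T'$ is an independent copy of $T$. It is self-adjoint and preserves positive semidefiniteness.
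\end{enumerate}

\section{Technical Overview}\label{sec:overview}

The proofs of \cite{CPTX,PX} write down optimal witnesses. We cannot do this at higher degree. Instead we show that good certificates along one sequence of dimensions produce equally good certificates in all large dimensions.

\paragraph{Forgetting the Dimension.}
We expand a certificate in graph matrices and pass to a subsequential limit of its coefficients. The polynomial identity \eqref{eq:cert} becomes one linear equation for each orbit of shapes under permutations of their legs. Positive semidefiniteness becomes nonnegativity on certain formal squares. If the certificates have bounded size, the limit lies in $\ell^2$. Self-duality of the positive cone in a tracial algebra then shows that it is an $\ell^2$ limit of sums of formal squares.

\paragraph{Returning to Dimension $n$.}
A sum of formal squares gives a PSD matrix in every dimension, but it satisfies \eqref{eq:cert} only up to a small $\ell^2$ error. This error must be made small in spectral norm, and it may involve very large shapes. We prove that on middle shapes with $d$ vertices, the spectral norm exceeds the $\ell^2$ norm by a factor that is only polynomial in $d$. The noise operator damps these shapes by $\theta^d$ and costs only a factor $\theta$ in value. Polynomial growth is what lets us take $\theta\to1$.

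\paragraph{Certificates of Arbitrary Size.}
Without a size bound, a coefficient could a priori be polynomially large. Cauchy--Schwarz bounds the coefficient of a shape by those of its two reflections in a minimum cut. We show that repeated reflection generates only finitely many shapes, and a maximum principle on this finite set bounds every coefficient. Finally, we discard all shapes that contain a set of vertices with fewer than $p$ outgoing edges. This preserves both positivity and the linear equations. In degree at most $p+2$, the remaining coefficients grow polynomially, so noise puts them in $\ell^2$.

\section{Graph Matrices for Gaussian Tensors}\label{sec:shapes}

\subsection{Shapes and Cuts}

\begin{definition}[Shape]
An $(s,t)$-\emph{shape} $\alpha$ has $s$ numbered left legs, $t$ numbered right legs, and a finite vertex set $V(\alpha)$. Every vertex has $p$ numbered ports. The edges form a perfect matching of the ports and legs. Shapes are considered up to renaming vertices.
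\end{definition}

Write $v(\alpha)$ for the number of vertices and $e(\alpha)=(pv(\alpha)+s+t)/2$ for the number of edges. The transpose $\alpha^\top$ exchanges left and right. A \emph{cap} is an edge joining two right legs. If $\alpha$ has no cap, $\alpha\circ\beta$ is obtained by joining the right legs of $\alpha$ to the left legs of $\beta$. A shape is \emph{grounded} if every component contains a leg. A grounded shape has no nontrivial automorphism, because legs and ports are numbered.

For $R\subseteq V(\alpha)$, let $r(R)$ count the edges from $R$ to right legs, and let $b(R)$ count all other edges leaving $R$. Put $\partial R=b(R)+r(R)$. The \emph{cut} of $R$ consists of the edges leaving the union of $R$ and the right legs. If $\alpha$ has no cap, this cut has $t+b(R)-r(R)$ edges.

\begin{definition}[Linked, left and middle shapes]
A shape without caps is \emph{linked} if $b(R)\ge r(R)$ for all $R$. It is a \emph{left shape} if $b(R)>r(R)$ for all nonempty $R$. A \emph{middle shape} is a linked $(j,j)$-shape. A $(k,k)$-shape that is not middle is \emph{thin}.
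\end{definition}

An $(s,t)$-shape is linked exactly when its minimum cut has $t$ edges. Hence transposes of middle shapes are middle. Left shapes are grounded, and in a grounded linked shape every vertex is connected to a left leg. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Factorization]\label{lem:factor}
The $(k,k)$-shapes with minimum cut $j$ are exactly the shapes $\sigma\circ\tau\circ\sigma'^\top$, where $\sigma,\sigma'$ are left $(k,j)$-shapes and $\tau$ is a middle $(j,j)$-shape. Each has exactly $j!^2$ such factorizations, which differ by renumbering the two interfaces.
\end{lemma}

The group $S_{2k}$ acts on $(k,k)$-shapes by permuting all $2k$ legs.

\begin{lemma}\label{lem:euler}
Every $S_{2k}$-orbit contains a middle shape.
\end{lemma}
\begin{proof}
Pair up the ports at each vertex, which is possible as $p$ is even. This splits the edges into closed trails and $k$ trails that join two legs. Put one end of each of the latter on the left. Every cut then meets $k$ edge-disjoint trails.
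\end{proof}

\subsection{Multiplication}

\begin{definition}[Graph matrix]
For a labeling $\omega$ of the edges of $\alpha$ by $[n]$, let $\omega(u)\in[n]^p$ list the labels at the ports of $u$. Define
\[
M_\alpha[I,J]=n^{-e(\alpha)/2}\sum_{\omega}\ :\!\prod_{u\in V(\alpha)}T_{\omega(u)}\!:
\]
where the sum is over labelings that give the legs the labels $I,J$, and the colons denote the Wick (Hermite) product. For a $(j,j)$-shape put $W_\alpha=n^{j/2}M_\alpha$. We extend $M$ and $W$ linearly to finite combinations of shapes.
\end{definition}

We have $P_\theta M_\alpha=\theta^{v(\alpha)}M_\alpha$. By Wick's formula, $\E\langle M_\alpha,M_\beta\rangle$ is a sum of terms $n^{c-e(\alpha)}$ over bijections $V(\alpha)\to V(\beta)$, where $c$ counts the cycles in the union of the two matchings. Here $c=e(\alpha)$ only for isomorphisms. So $\E\|M_\alpha\|_F^2=O(1)$ for all shapes, and
\begin{equation}\label{eq:orth}
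\E\langle M_\alpha,M_\beta\rangle=\mathbf 1_{\alpha=\beta}+O(1/n)\qquad\text{for grounded }\alpha,\beta .
\end{equation}
In a matrix identity, $O(1/n)$ will denote a combination of a fixed finite set of graph matrices with coefficients $O(1/n)$.

Let $\alpha$ be an $(s,j)$-shape without caps and let $\beta$ be a $(j,t)$-shape. A \emph{contraction} is a set $R\subseteq V(\alpha)$ with an injection $\psi:R\to V(\beta)$. To perform it, delete $R\cup\psi(R)$ from $\alpha\circ\beta$, and splice the edge at port $i$ of $u$ to the edge at port $i$ of $\psi(u)$, for all $u\in R$ and all $i$. This leaves a shape $\gamma$ and some number $\ell$ of closed loops. Since $e(\gamma)=e(\alpha)+e(\beta)-j-p|R|$, Wick's formula gives
\begin{equation}\label{eq:product}
n^{j/2}M_\alpha M_\beta=\sum_{(R,\psi)}n^{\ell-p|R|/2}M_\gamma .
\end{equation}
The exponents are integers.

\begin{lemma}[Leading contractions]\label{lem:leading}
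Every contraction satisfies $p|R|-2\ell\ge b(R)-r(R)$. Consequently:
\begin{enumerate}
\item if $\alpha$ is linked, all exponents in \eqref{eq:product} are at most zero;
\item if $\alpha$ is a left shape, then $n^{j/2}M_\alpha M_\beta=M_{\alpha\circ\beta}+O(1/n)$;
\item if $\alpha$ is a grounded middle shape, every contraction of exponent zero arises from factorizations
\[
\alpha=\alpha_1\circ\mu^\top,\qquad \beta=\mu\circ\beta',\qquad \gamma=\alpha_1\circ\beta',
\]
where $\alpha_1,\mu$ are grounded middle shapes and $\psi$ matches the two copies of $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $p|R|$ splices, one for each port of $R$. The splices at the $b(R)$ ports that lead to another vertex or to a left leg of $\alpha$ lie on no loop. Let $\ell_1$ count the loops with exactly one splice. Each uses an edge from $R$ to a right leg, so $\ell_1\le r(R)$. Therefore
\[
p|R|\ge b(R)+\ell_1+2(\ell-\ell_1)\ge 2\ell+b(R)-r(R).
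\]
This proves the inequality and items 1 and 2.

In item 3 equality holds throughout, and $b(R)=r(R)=\ell_1$. So each port of $R$ that leads to a right leg is joined through that leg to the same port of $\psi(R)$. Each edge inside $R$ lies on a loop with two splices, so the same edge is present inside $\psi(R)$. The cut of $R$ has $j$ edges and splits $\alpha$ into grounded middle shapes $\alpha_1$ and $\mu^\top$, with $V(\mu)=R$. The two preceding observations say that $\beta$ begins with a copy of $\mu$ on $\psi(R)$. The remaining splices join $\alpha_1$ to the rest of $\beta$.
\end{proof}

\section{Norm Bounds for Linear Combinations}\label{sec:norm}

Put $h(d)=(d+1)(k+pd)^{2k}$ and $q=\lceil\log^2n\rceil$.

\begin{theorem}[Polynomial loss in the number of vertices]\label{thm:norm}
Let $j\le k$, and let $c$ be a fixed combination of grounded middle $(j,j)$-shapes with $d$ vertices. Then
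\[
\big(\E\|W_c\|_{sp}^{2q}\big)^{1/2q}\le h(d)\|c\|+o(1).
\]
For a fixed middle shape $\tau$ that need not be grounded, $(\E\|W_\tau\|_{sp}^{2q})^{1/2q}\le(\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:product}, left multiplication by $W_c$ is described by a linear operator $L_c$ on combinations of $(j,j)$-shapes: $W_cM_y=M_{L_cy}$. Declare all shapes orthonormal, and restrict $L_c$ to shapes with at most $2qd$ vertices. Write $L_c=L_c^0+L_c^1$, where $L_c^0$ collects the contractions of exponent zero.

\emph{Lower-order part.} A shape $\beta$ has $q^{O(1)}$ contractions with the shapes in $c$. Conversely, $\beta$ is recovered from an output $\gamma$ by deleting at most $d$ vertices, adding at most $d$ vertices, and rematching boundedly many ports and legs. So each $\gamma$ arises in $q^{O(1)}$ ways. The absolute row and column sums of $L_c^1$ are thus at most $q^{O(1)}/n$, and the Schur test gives $\|L_c^1\|=o(1)$.

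\emph{Leading part.} Put $m=(k+pd)^k$. We claim that for $a\le d$, a shape $\beta$ has at most $m$ factorizations $\mu\circ\beta'$ in which $\mu$ is a grounded middle shape with $a$ vertices. Explore $\mu$ by breadth-first search from its left legs. This examines its $j+pa$ left legs and ports in order. Each is joined either to a right leg of $\mu$ or to its partner in $\beta$. So the factorization is determined by the $j$ steps at which the right legs appear, which proves the claim.

Let $A_a$ send $\beta$ to $\sum\mu\otimes\beta'$, summed over these factorizations. Distinct shapes have orthogonal images, so $\|A_a\|\le\sqrt m$. Let $C_a$ be the matrix with entries $|c(\alpha_1\circ\mu^\top)|$, indexed by grounded middle shapes with $v(\alpha_1)=d-a$ and $v(\mu)=a$. By the claim, its Frobenius norm is at most $\sqrt m\,\|c\|$. By Lemma~\ref{lem:leading}, the entries of $L_c^0$ are bounded in absolute value by those of
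\[
\sum_{a=0}^d A_{d-a}^*\,(C_a\otimes \mathrm{Id})\,A_a .
\]
Hence
\begin{equation}\label{eq:L0}
\|L_c^0\|\le(d+1)m^{3/2}\|c\|\le h(d)\|c\|.
\end{equation}
This bound needs no restriction on the number of vertices of $\beta$.

\emph{The trace.} Let $\iota$ be the identity $(j,j)$-shape, so that $W_\iota=I$. Then $(W_cW_c^\top)^q=W_y$ with $y=(L_cL_{c^\top})^q\iota$. Only shapes without vertices have nonzero expectation. There are $O(1)$ of them, and each has $0\le\Tr W_\gamma\le n^j$. Thus
\[
\E\Tr(W_cW_c^\top)^q\le O(n^j)\,\big(h(d)\|c\|+o(1)\big)^{2q},
\]
which gives the first assertion. For the second, all exponents are still at most zero, so the Schur test gives $\|L_\tau\|\le q^{O(1)}$.
\end{proof}

\section{The Dimension-Free Program}\label{sec:program}

\subsection{Formal Squares}

Let $\cA_j$ be the real span of the grounded middle $(j,j)$-shapes. Give it the product $xy=L^0_xy$ and the involution $x^*=x^\top$. By Lemma~\ref{lem:leading}, the product stays in $\cA_j$, and
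\[
W_xW_y=W_{xy}+O(1/n).
\]
Together with \eqref{eq:orth}, this shows that $\cA_j$ is an associative $*$-algebra. By Lemma~\ref{lem:leading}, the identity shape occurs in a product $\tau\tau'^*$ of two shapes only if $\tau=\tau'$, and then it has coefficient one. So the coefficient of the identity is a faithful trace, and the shapes are an orthonormal basis of $L^2(\cA_j)$. Left multiplications are bounded by \eqref{eq:L0}.

Let $\cD$ be the set of grounded $(k,k)$-shapes. A \emph{formal square} is a finite sum
\[
s=\sum_{\sigma,\sigma'}\sigma\circ(x_\sigma x_{\sigma'}^*)\circ\sigma'^\top ,
\]
where $\sigma,\sigma'$ range over left $(k,j)$-shapes for one value of $j$, and $x_\sigma\in\cA_j$. Lemma~\ref{lem:leading} gives
\begin{equation}\label{eq:square}
n^{j/2}YY^\top=M_s+O(1/n),\qquad Y=\sum_\sigma M_\sigma W_{x_\sigma}.
\end{equation}
Let $\cK\subset\ell^2(\cD)$ be the closure of the set of sums of formal squares.

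For a function $z$ on $\cD$, let $\Sym z$ be its average under $S_{2k}$, and let $z_\theta(\alpha)=\theta^{v(\alpha)}z(\alpha)$. We also regard $z$ as a linear functional on finite combinations of shapes. From now on $\iota$ is the identity $(k,k)$-shape. Let $\phi\in\cD$ be a shape with one vertex, all of whose ports are joined to legs. Then $W_\iota$ represents the polynomial $|x|^{2k}$, and $W_\phi$ represents $|x|^{2k-p}f(x)$. The polynomial represented by $W_c$ depends only on $\Sym c$.

\begin{definition}[The threshold]\label{def:c}
\[
c_{p,k}=\inf\big\{\lambda:\ \Sym z=\Sym(\lambda\iota-\phi)\text{ for some }z\in\cK\big\}.
\]
\end{definition}

We will also need the class $\cF$ of shapes in which every nonempty vertex set $Y$ has $\partial Y\ge p$. These shapes are grounded. The class contains $\iota$ and $\phi$, and it is invariant under permutations of the legs.

\begin{lemma}\label{lem:filter}
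Suppose that $\alpha$ is linked and that no edge of $\beta$ joins two left legs. Then $\alpha\circ\beta\in\cF$ if and only if $\alpha,\beta\in\cF$.
\end{lemma}
\begin{proof}
A vertex set inside one factor has the same boundary in $\alpha\circ\beta$. It remains to consider $Y=Y_1\cup Y_2$ with nonempty $Y_1\subseteq V(\alpha)$ and $Y_2\subseteq V(\beta)$. If $w$ edges join the two parts, then $\partial Y_1\ge2r(Y_1)\ge2w$. So $\partial Y=\partial Y_1+\partial Y_2-2w\ge\partial Y_2$.
\end{proof}

We use the following standard consequence of Kaplansky's density theorem and the self-duality of the positive cone in noncommutative $L^2$ (see \cite[Chapter IX]{Tak}).

\begin{fact}\label{fact}
Let $\mathcal B$ be a unital complex $*$-algebra with a faithful trace, whose left multiplications are bounded on $L^2(\mathcal B)$. If $\xi\in L^2(\mathcal B)$ satisfies $\langle\xi,xx^*\rangle\ge0$ for all $x\in\mathcal B$, then $\xi$ is an $L^2$ limit of elements $xx^*$ with $x\in\mathcal B$.
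\end{fact}

For a real algebra and $\xi=\xi^*$, complexifying and taking real parts gives the same conclusion with sums of two squares.

\begin{lemma}[Self-duality]\label{lem:selfdual}
Let $\mathcal G$ be either the class of all grounded shapes or the class $\cF$. Let $z$ be a function on $\cD$ that is invariant under transposition and nonnegative on formal squares. If $z\mathbf 1_{\mathcal G}\in\ell^2(\cD)$, then $z\mathbf 1_{\mathcal G}\in\cK$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:leading} and~\ref{lem:filter}, the middle $(j,j)$-shapes in $\mathcal G$ span a $*$-subalgebra $\cA'$ of $\cA_j$. Also, $\sigma\circ\tau\circ\sigma'^\top$ lies in $\mathcal G$ exactly when its three factors do.

Let $\cL$ be a finite set of left $(k,j)$-shapes in $\mathcal G$ that is closed under renumbering the right legs. Let $\mathcal B$ be the algebra of $\cL\times\cL$ matrices over $\cA'$. Define $\xi\in L^2(\mathcal B)$ by
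\[
\xi_{\sigma\sigma'}=\sum_{\tau\in\mathcal G\text{ middle}}z(\sigma\circ\tau\circ\sigma'^\top)\,\tau .
\]
For $x\in\mathcal B$, the pairing $\langle\xi,xx^*\rangle$ is a sum of values of $z$ on formal squares, one for each column of $x$. By Fact~\ref{fact}, $\xi$ is a limit of sums of squares.

Consider the linear map that sends $\tau$, placed in entry $(\sigma,\sigma')$, to $\sigma\circ\tau\circ\sigma'^\top$. It is bounded by Lemma~\ref{lem:factor}, and it takes squares to sums of formal squares. It takes $\xi$ to $j!^2$ times the restriction of $z\mathbf 1_{\mathcal G}$ to the shapes whose outer factors lie in $\cL$. So this restriction belongs to $\cK$. Let $\cL$ increase, and sum over $j$.
\end{proof}

\subsection{From Certificates to the Program}

Let $F$ be the symmetric part of the square flattening of $n^{-p/4}T$. The \emph{spectral certificate} $\|F\|_{sp}I-F\otimes I$ has value $\|F\|_{sp}$ and size at most $2\|F\|_{sp}$. Every fixed moment of $\|F\|_{sp}$ is bounded. Certificates for two tensors add. So changing $T$ by $\Delta$ costs at most $n^{-p/4}\|\Delta\|_F$ in value, and at most twice this in size. Gaussian concentration now has two consequences.

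\begin{enumerate}
\item[(C1)] $\SoS_{2k}(T)-\E\SoS_{2k}(T)\to0$ in probability.
\item[(C2)] If $\SoS_{2k}^R(T)\le t$ with probability bounded away from zero, then $\SoS_{2k}^{R+1}(T)\le t+o(1)$ with high probability. Indeed, with high probability $T$ is within distance $\log n$ of the given event.
\end{enumerate}

A \emph{family} is a measurable choice of certificates $(\lambda(T),Z(T))$, along a sequence of dimensions, with $Z=\Pi Z\Pi$ and $\E\lambda^4=O(1)$. Replacing $Z$ by $\Pi Z\Pi$ preserves \eqref{eq:cert} and does not increase the size. The \emph{coefficients} of a family are
\[
z_n(\alpha)=n^{-k/2}\,\E\langle Z,M_\alpha\rangle .
\]
They are unchanged by transposition and by separate permutations of the left and right legs.

Let $\bar f$ be the mean of $f$ on the unit sphere, a centered Gaussian of variance $o(1)$. For a standard Gaussian vector $g$ we have $\E\,g^{\otimes k}(g^{\otimes k})^\top\succeq k!\,\Pi$. Averaging \eqref{eq:cert} over $x=g$ therefore gives
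\begin{equation}\label{eq:trace}
0\le\tr Z\le C(\lambda-\bar f).
\end{equation}
Let $c$ be a combination of grounded middle $(k,k)$-shapes with $d$ vertices. By Theorem~\ref{thm:norm},
\begin{equation}\label{eq:top}
|z_n(c)|\le\E\big[\tr Z\cdot\|W_c\|_{sp}\big]\le\big(\E(\tr Z)^2\big)^{1/2}\big(h(d)\|c\|+o(1)\big).
\end{equation}
For $\alpha\in\cD$, closing up the legs shows that $\langle M_\iota,M_\alpha\rangle=n^{\ell-k}M_\kappa$. Here $\kappa$ is a shape without legs and $\ell$ is the number of loops formed, and $\ell<k$ unless $\alpha=\iota$. Pair \eqref{eq:cert} with the symmetrization of $M_\alpha$ and use \eqref{eq:orth}. This gives
\begin{equation}\label{eq:orbit}
(\Sym z_n)(\alpha)=\Sym\big((\E\lambda)\iota-\phi\big)(\alpha)+o(1)\qquad(\alpha\in\cD).
\end{equation}

\begin{lemma}[Limits of families]\label{lem:limit}
Suppose that $\E\lambda\to\bar\lambda$, that $z_n\to z$ pointwise on $\cD$, and that $z_n(\alpha)=o(n)$ for every $(k,k)$-shape $\alpha$. Then $\Sym z=\Sym(\bar\lambda\iota-\phi)$. Moreover, $z$ and every $z_\theta$ are nonnegative on formal squares.
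\end{lemma}
\begin{proof}
The first assertion is \eqref{eq:orbit}. For the second, pair \eqref{eq:square} with the PSD matrix $Z$ or $P_\theta Z$. The error terms contribute $o(1)$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $c_{p,k}<\infty$, and item 2 of Theorem~\ref{thm:all} holds.
\end{proposition}
\begin{proof}
Consider a family whose size is bounded in mean square. By Cauchy--Schwarz, $|z_n(c)|\le C(\E\|M_c\|_F^2)^{1/2}$ for every finite combination $c$, with $C$ independent of $c$. So Lemma~\ref{lem:limit} applies along a subsequence, and $\|z\|\le C$ by \eqref{eq:orth}. Lemma~\ref{lem:selfdual} gives $z\in\cK$, and hence $c_{p,k}\le\bar\lambda$. The spectral certificates show that $c_{p,k}<\infty$.

Suppose that $\SoS^R_{2k}(T)\le t$ with probability bounded away from zero along a subsequence. Use the certificates given by (C2) where they exist, and the spectral certificate elsewhere. This family has $\bar\lambda\le t$. So $t\ge c_{p,k}$.
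\end{proof}

\subsection{From the Program to Certificates}

\begin{proposition}\label{prop:upper}
Let $z\in\cK$ satisfy $\Sym z=\Sym(\lambda\iota-\phi)$. For every $\varepsilon>0$ there is $R$ such that $\SoS_{2k}^R(T)\le\lambda+\varepsilon$ with high probability.
\end{proposition}
\begin{proof}
Fix $\theta<1$ and $\eta>0$. Choose a sum of formal squares $s$ with $\|s-z\|\le\eta$. Applying $P_\theta$ to \eqref{eq:square} gives a matrix
\[
Z_1=n^{k/2}\big(M_{s_\theta}+O(1/n)\big)
\]
that is PSD for every $T$. The residual
\[
u=\Sym(s_\theta-\lambda\iota+\theta\phi)=\Sym\big((s-z)_\theta\big)
\]
has finite support. Its part on shapes with $d$ vertices has norm at most $\theta^d\eta$.

By Lemma~\ref{lem:euler}, we can move the coefficients of $u$ in each orbit onto one middle shape. This preserves the represented polynomial and increases norms by at most $\sqrt{(2k)!}$. Do the same with the $O(1/n)$ terms, and take the symmetric part. We obtain a symmetric matrix $E$ such that $Z_1-E$ represents $\lambda|x|^{2k}-\theta|x|^{2k-p}f(x)$. By Theorem~\ref{thm:norm},
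\[
\big(\E\|E\|_{sp}^2\big)^{1/2}\le\eta\sqrt{(2k)!}\sum_{d\ge0}\theta^dh(d)+o(1).
\]
The series converges because $h$ is a polynomial.

The matrix $(Z_1+\|E\|_{sp}I-E)/\theta$ is a certificate of value $(\lambda+\|E\|_{sp})/\theta$, and its size is bounded in mean square. Choose $\theta$ close to one and then $\eta$ small. By Markov's inequality, with probability at least $1/2$ the value is at most $\lambda+\varepsilon/2$ and the size is at most a constant. Now apply (C2).
\end{proof}

\section{Certificates of Arbitrary Size}\label{sec:arbitrary}

\subsection{Reflections Generate Finitely Many Shapes}

The \emph{reflections} of a thin shape $\sigma\circ\tau\circ\sigma'^\top$ are $\sigma\circ\sigma^\top$ and $\sigma'\circ\sigma'^\top$. For $\alpha_0\in\cD$, let $\cC(\alpha_0)\subseteq\cD$ be the smallest set that contains $\alpha_0$ and is closed under reflections and under $S_{2k}$.

\begin{lemma}\label{lem:finite}
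Every shape in $\cC(\alpha_0)$ has at most $4^kv(\alpha_0)$ vertices.
\end{lemma}
\begin{proof}
We show that every vertex set $Y$ of such a shape satisfies $|Y|\le2^{\partial Y}v(\alpha_0)$. This suffices, as the full vertex set has boundary at most $2k$. The property holds for $\alpha_0$ and is invariant under $S_{2k}$.

Suppose that it holds for $\sigma\circ\tau\circ\sigma'^\top$. Then it holds for each vertex set inside one half of $\sigma\circ\sigma^\top$. Let $Y=Y_1\cup Y_2$ meet both halves, with $w$ edges between the two parts. Since $\sigma$ is a left shape, $\partial Y_i\ge2w+1$ for $i=1,2$. From $\partial Y=\partial Y_1+\partial Y_2-2w$ we get $\partial Y_i\le\partial Y-1$. Thus $|Y|\le2\cdot2^{\partial Y-1}v(\alpha_0)$.
\end{proof}

Call a thin shape \emph{diagonal} if it equals $\sigma\circ\sigma^\top$, for a left shape $\sigma$, up to a permutation of the right legs.

\begin{lemma}[Maximum principle]\label{lem:max}
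Let $\cC=\cC(\alpha_0)$. Let $\zeta:\cC\to\R$ be invariant under permutations of the right legs, and suppose that:
\begin{enumerate}
\item $\zeta$ vanishes on middle shapes;
\item $\zeta\ge0$ on diagonal shapes, and there is $K$ such that every thin shape in $\cC$ satisfies
\[
|\zeta(\sigma\circ\tau\circ\sigma'^\top)|\le K\sqrt{\zeta(\sigma\circ\sigma^\top)\,\zeta(\sigma'\circ\sigma'^\top)};
\]
\item $\Sym\zeta$ vanishes on diagonal shapes.
\end{enumerate}
Then $\zeta=0$.
\end{lemma}
\begin{proof}
Let the integer $B$ exceed the number of edges of every shape in the finite set $\cC$. Let $\Theta\in(\R^B)^{\otimes p}$ have independent entries, uniform on $[0,\delta]$. Define
\[
G(\alpha)=\E\sum_\omega\prod_{u\in V(\alpha)}\Theta_{\omega(u)},
\]
where $\omega$ ranges over all labelings of the edges by $[B]$. The function $G$ is positive and $S_{2k}$-invariant.

Fixing the labels on the two interfaces gives $G(\sigma\circ\tau\circ\sigma'^\top)=\E\langle\sigma(\Theta),\tau(\Theta)\sigma'(\Theta)\rangle$. Here $\sigma(\Theta)\in\R^{B^j}$ is the sum over labelings of $\sigma$ with given labels on the right legs, and $\tau(\Theta)$ is the analogous matrix. We claim that every thin, non-diagonal $\alpha\in\cC$ satisfies
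\begin{equation}\label{eq:strict}
G(\alpha)^2<G(\sigma\circ\sigma^\top)\,G(\sigma'\circ\sigma'^\top).
\end{equation}
If $\tau$ has a vertex, then $\|\tau(\Theta)\|_{sp}\le1/2$ for small $\delta$, and \eqref{eq:strict} follows from Cauchy--Schwarz. Otherwise $\tau$ is a permutation, which we absorb into $\sigma'$. Equality in Cauchy--Schwarz would make the polynomial maps $\sigma(\Theta)$ and $\sigma'(\Theta)$ proportional. By Claim~\ref{claim:prop} in the appendix, $\alpha$ would then be diagonal.

Put $\epsilon=1/(2(2k)!)$. Choose $N$ so large that, for all these $\alpha$,
\[
K\,G(\alpha)^N\le\epsilon\,\big(G(\sigma\circ\sigma^\top)\,G(\sigma'\circ\sigma'^\top)\big)^{N/2}.
\]
Let $S=\max_\cC G^N|\zeta|$, and suppose that $S>0$. By items 1 and 2, every non-diagonal shape has $G^N|\zeta|\le\epsilon S$. So the maximum is attained at a diagonal shape $\alpha$. Since $\zeta\ge0$ on diagonal shapes,
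\[
G(\alpha)^N\sum_{\pi\in S_{2k}}\zeta(\pi\alpha)\ge S-(2k)!\,\epsilon S>0 .
\]
This contradicts item 3.
\end{proof}

\subsection{Bounds on the Coefficients}

\begin{proposition}\label{prop:tight}
For every family, $z_n(\alpha)=O(1)$ for each $\alpha\in\cD$, and $|z_n(\alpha)|\le(\log n)^{O(1)}$ for each $(k,k)$-shape $\alpha$.
\end{proposition}
\begin{proof}
Let $s_n(N)$ be the largest $|z_n(\alpha)|$ over all $(k,k)$-shapes with at most $N$ vertices. By \eqref{eq:trace} and $\|Z\|_F\le\Tr Z$, we have $s_n(N)=O(n^{k/2})$.

Let $\alpha=\sigma\circ\tau\circ\sigma'^\top$ have minimum cut $j$, and let $N\ge2v(\alpha)$. Lemma~\ref{lem:leading} gives $n^{j/2}M_\sigma W_\tau M_{\sigma'}^\top=M_\alpha+O(1/n)$. Put $a_n(\sigma)=n^{(j-k)/2}\E\langle Z,M_\sigma M_\sigma^\top\rangle\ge0$. Since $Z\succeq0$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\begin{aligned}
|z_n(\alpha)|&\le K_\tau\sqrt{a_n(\sigma)a_n(\sigma')}+O(s_n(N)/n)+o(1),\\
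a_n(\sigma)&=z_n(\sigma\circ\sigma^\top)+O(s_n(N)/n).
\end{aligned}
\end{equation}
Here $K_\tau$ is a constant if $\tau$ is grounded, and it is polylogarithmic otherwise. Indeed, by Theorem~\ref{thm:norm} the event $\|W_\tau\|_{sp}>K_\tau$ has probability $n^{-\omega(1)}$, so it contributes $o(1)$ by H\"older's inequality.

Fix $\alpha_0\in\cD$ and $N=2\cdot4^kv(\alpha_0)$. We claim that
\[
\max_{\cC(\alpha_0)}|z_n|=O\big(1+s_n(N)/n\big).
\]
If not, pass to a subsequence along which the ratio of the two sides diverges, divide $z_n$ by its maximum on $\cC(\alpha_0)$, and take a limit $\zeta\ne0$. The three hypotheses of Lemma~\ref{lem:max} follow from \eqref{eq:top}, \eqref{eq:cs} and \eqref{eq:orbit}, respectively. This is a contradiction.

The shapes $\sigma\circ\sigma^\top$ are grounded. So the claim and \eqref{eq:cs} show that for every $N$ there is $N'$ with
\[
s_n(N)\le(\log n)^{O(1)}\big(1+s_n(N')/n\big).
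\]
Iterating $k$ times gives $s_n(N)\le(\log n)^{O(1)}$. The claim now gives the first assertion.
\end{proof}

In particular, Lemma~\ref{lem:limit} applies to a subsequence of every family.

\begin{proposition}\label{prop:positive}
For every $k\ge p/2$, we have $\liminf_n\E\SoS_{2k}(T)>0$.
\end{proposition}
\begin{proof}
Otherwise, by \eqref{eq:trace}, optimal certificates along a subsequence form a family with $\bar\lambda=0$. Then $\tr Z\to0$ in $L^1$. As $\tr Z$ is bounded in $L^4$, it also tends to zero in $L^2$. Let $z$ be a limit of the coefficients.

On $\cC(\phi)$, the function $z$ satisfies item 1 of Lemma~\ref{lem:max} by \eqref{eq:top}, and item 2 by \eqref{eq:cs}. It satisfies item 3 because $\Sym z=-\Sym\phi$ and diagonal shapes have an even number of vertices. So $z$ vanishes on the orbit of $\phi$, which contradicts $\Sym z=-\Sym\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
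Propositions~\ref{prop:upper} and~\ref{prop:positive}, with (C1), give $c_{p,k}>0$. Item 1 follows from Proposition~\ref{prop:upper}. The remaining assertions are Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Degrees $p$ and $p+2$}

\begin{lemma}[Polynomial growth]\label{lem:growth}
Let $2k\le p+2$, and let $z$ be a limit of the coefficients of a family, as in Lemma~\ref{lem:limit}. The restriction of $z$ to the shapes in $\cF$ with $d$ vertices has norm at most $Ch(2d)$, where $C$ does not depend on $d$.
\end{lemma}
\begin{proof}
Middle shapes are covered by \eqref{eq:top}, and only finitely many shapes have no vertices. So let $\alpha=\sigma\circ\tau\circ\sigma'^\top\in\cF$ be thin, with at least one vertex and with minimum cut $j$.

Since $p$ is even, every cut has the parity of $k$. Hence $j\le k-2$. Then $\partial V(\tau)\le2j<p$, so $\tau$ has no vertices, and we absorb it into $\sigma'$. If $\sigma$ has a vertex, then
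\[
p\le\partial V(\sigma)\le k+j\le2k-2\le p .
\]
So $2k=p+2$, $j=k-2$, and every leg of $\sigma$ is joined to a vertex. The same holds for $\sigma'$. Call $\alpha$ a \emph{dumbbell} if both $\sigma$ and $\sigma'$ have vertices.

\emph{A dumbbell is thin for only one splitting of its legs.} Suppose that $\alpha$ is a dumbbell and $\pi\alpha$ is thin. No edge of $\alpha$ joins two legs, whereas a $(k,k-2)$-shape without vertices has an edge joining two left legs. So $\pi\alpha$ is a dumbbell too. We obtain two partitions of the vertices into two nonempty parts, each with $k-2$ crossing edges.

If the partitions differ, at least three of the four intersections of their parts are nonempty. The boundaries of these intersections then sum to at least $3p$. But this sum is at most
\[
2k+2\cdot2(k-2)=3p-2 .
\]
So the partitions agree, and $\pi$ preserves or exchanges the two sides.

\emph{Dumbbells.} For a dumbbell, $\sum_\pi z(\pi\alpha)=0$. The $2\,k!^2$ permutations that preserve or exchange the sides each contribute $z(\alpha)$. All other permutations give middle shapes. By \eqref{eq:top}, the norm of $z$ on dumbbells with $d$ vertices is at most $Ch(d)$.

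\emph{The remaining shapes.} Up to transposition, these have the form $\sigma_0\circ\sigma'^\top$, where $\sigma_0$ is one of finitely many left shapes without vertices. Let $c$ be a unit combination of left $(k,k-2)$-shapes in $\cF$ with $d\ge1$ vertices. Nonnegativity on formal squares gives
\[
z(\sigma_0\circ c^\top)^2\le z(\sigma_0\circ\sigma_0^\top)\,z(c\circ c^\top).
\]
The combination $c\circ c^\top$ consists of dumbbells with $2d$ vertices and has norm at most $\sqrt{j!}$. So the right side is at most $Ch(2d)$. Taking the supremum over $c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:all} and (C1), it suffices to show that $\bar\lambda=\liminf_n\E\SoS_{2k}(T)$ is at least $c_{p,k}$. Take optimal certificates along a subsequence that attains $\bar\lambda$. By Proposition~\ref{prop:tight}, we may assume that their coefficients converge to some $z$ as in Lemma~\ref{lem:limit}.

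Fix $\theta<1$. Lemma~\ref{lem:growth} gives $z_\theta\mathbf 1_\cF\in\ell^2(\cD)$. Lemma~\ref{lem:selfdual} then gives $z_\theta\mathbf 1_\cF\in\cK$. Since $\cF$ is a union of orbits and contains $\iota$ and $\phi$,
\[
\Sym(z_\theta\mathbf 1_\cF)=\Sym(\bar\lambda\iota-\theta\phi).
\]
Hence $c_{p,k}\le\bar\lambda/\theta$. Let $\theta\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKNPW} A. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, R. Wang. Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits. arXiv:2610.02008.
\bibitem{BM} A. Bandeira, A. Maillard. Exact threshold for approximate ellipsoid fitting of random points. \emph{Electron. J. Probab.}, 2025.
\bibitem{BHKKMP} B. Barak, S. Hopkins, J. Kelner, P. Kothari, A. Moitra, A. Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. FOCS 2016.
\bibitem{BGL} V. Bhattiprolu, V. Guruswami, E. Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. arXiv:1605.00903.
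\bibitem{Boz} M. Bo\.zejko. Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 1999.
\bibitem{CPTX} S. de la Cerda, A. Potechin, M. Tulsiani, J. Xu. Sharp phase transition for ellipsoid fitting. arXiv:2608.12415.
\bibitem{FLS} M. Freedman, L. Lov\'asz, A. Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.}, 2007.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. Lieb, B. Simon. Phase transitions and reflection positivity I. \emph{Comm. Math. Phys.}, 1978.
\bibitem{Haa} U. Haagerup. An example of a non nuclear $C^*$-algebra which has the metric approximation property. \emph{Invent. Math.}, 1979.
\bibitem{Has} M. Hastings. The asymptotics of quantum max-flow min-cut. arXiv:1603.03717.
\bibitem{HKPRSS} S. Hopkins, P. Kothari, A. Potechin, P. Raghavendra, T. Schramm, D. Steurer. The power of sum-of-squares for detecting hidden structures. FOCS 2017.
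\bibitem{HSS} S. Hopkins, J. Shi, D. Steurer. Tensor principal component analysis via sum-of-squares proofs. arXiv:1507.03269.
\bibitem{KS} F. Koehler, Y. Sohn. Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
\bibitem{KX} P. Kothari, J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. 2025.
\bibitem{KMW} D. Kunisky, C. Moore, A. Wein. Tensor cumulants for statistical inference on invariant distributions. FOCS 2024.
\bibitem{MW} T. Misiakiewicz, G. Wen. The sharp SAT/UNSAT phase transition in random ellipsoid fitting. arXiv:2608.10184.
\bibitem{PR} A. Potechin, G. Rajendran. Machinery for proving sum-of-squares lower bounds on certification problems. 2020.
\bibitem{PX} A. Potechin, J. Xu. Sharp Lov\'asz-theta bounds on random graphs. arXiv:2609.30064.
\bibitem{RRS} P. Raghavendra, S. Rao, T. Schramm. Strongly refuting random CSPs below the spectral threshold. arXiv:1605.00058.
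\bibitem{Tak} M. Takesaki. \emph{Theory of Operator Algebras II}. Springer, 2003.
\bibitem{XFQT} H. Xu, S. Fu, Y. Qiao, D. Tao. Sharp norms from finite structure: graph matrices and structured chaoses. arXiv:2609.14266.
\end{thebibliography}

\appendix
\section{Deferred Details}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
By submodularity, the sets $R$ whose cuts are minimum are closed under union and intersection. Let $R_-\subseteq R_+$ be the smallest and the largest of them. Cutting along both splits the shape into three pieces $\sigma,\tau,\sigma'^\top$, with vertex sets $V\setminus R_+$, $R_+\setminus R_-$ and $R_-$. An edge that lies in both cuts passes straight through $\tau$. Maximality of $R_+$ says that $\sigma$ is a left shape, and minimality of $R_-$ says that $\sigma'$ is one. The piece $\tau$ has minimum cut $j$.

Conversely, by Menger's theorem each factor of $\sigma\circ\tau\circ\sigma'^\top$ contains $j$ edge-disjoint paths from left to right. These paths concatenate, so the minimum cut is $j$. Let $R_0=V(\tau)\cup V(\sigma')$, whose cut is minimum. If some $R$ with minimum cut met $V(\sigma)$, then the cut of $R\cup R_0$ would be minimum too. This is impossible for a left shape $\sigma$. So $R_+=R_0$, and likewise $R_-=V(\sigma')$.

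The factorization is therefore unique up to numbering the interfaces. Different numberings give different left shapes, because every vertex and right leg of a left shape is connected to a left leg.
\end{proof}

\begin{claim}\label{claim:prop}
Let $\sigma,\sigma'$ be left $(k,j)$-shapes with at most $B$ edges. If the polynomial maps $\sigma(\Theta)$ and $\sigma'(\Theta)$ are proportional, then $\sigma$ and $\sigma'$ differ by a permutation of the left legs.
\end{claim}
\begin{proof}
Label the edges of $\sigma$ injectively. The resulting monomial occurs in one coordinate of $\sigma(\Theta)$, and hence in the same coordinate of $\sigma'(\Theta)$. This gives a labeling of $\sigma'$ and a bijection of the vertex sets that preserves the labels at all ports and right legs.

An edge of $\sigma'$ that avoids the left legs joins two ends with equal labels. By injectivity, it is also an edge of $\sigma$. Exchanging the roles of the two shapes shows that they have equally many such edges, so these edges agree. In both shapes, the remaining ports and right legs are joined to left legs, and the remaining left legs are paired with one another.
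\end{proof}

\begin{corollary}[Approximate pseudo-expectations]\label{cor:primal}
Fix $2k\ge p$ and $\varepsilon>0$. Consider $n^k\times n^k$ matrices $\rho$ of trace one that are symmetric in all $2k$ indices. Let $\nu(\rho)=n^{k/2}\|\rho_-\|_F$, where $\rho_-$ is the negative part of $\rho$. For every sufficiently small fixed $\eta>0$, with high probability
\[
\Big|\sup_{\nu(\rho)\le\eta}\langle\rho,W_\phi\rangle-c_{p,k}\Big|\le2\varepsilon .
\]
\end{corollary}
\begin{proof}
The PSD matrices of size at most $R$ form a compact convex set. So the minimax theorem gives $\SoS_{2k}^R(T)=\sup_\rho\{\langle\rho,W_\phi\rangle-R\nu(\rho)\}$. Take $R_0$ from item 1 of Theorem~\ref{thm:all}. With high probability, every $\rho$ satisfies $\langle\rho,W_\phi\rangle-R_0\nu(\rho)\le c_{p,k}+\varepsilon$. This proves the upper bound when $\eta\le\varepsilon/R_0$.

Now put $R=R_0+3\varepsilon/\eta$. By item 2, some $\rho$ satisfies $\langle\rho,W_\phi\rangle-R\nu(\rho)\ge c_{p,k}-2\varepsilon$. Subtracting the two inequalities gives $\nu(\rho)\le\eta$.
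\end{proof}

\end{document}
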